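\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amssymb, fullpage, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\bc}{\beta_{\mathrm c}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\dist}{\operatorname{dist}}

\title{Analyticity of long range percolation on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the percolation density of long range percolation on $\Z$, with edge probabilities decaying like $|x-y|^{-s}$, is analytic throughout the supercritical phase for every $1<s\leq 2$. This answers Kesten's analyticity question on the line for all exponents at which there is a phase transition. It includes the inverse-square model, whose finite clusters can have infinite expected size. The proof also applies on $\Z^d$ for $d<s<2d$.
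\end{abstract}

\section{Introduction}

We show that the percolation density of one-dimensional long range percolation with power-law decay has just one singularity, at the point where an infinite cluster appears. The two-point function and the number of clusters per vertex are also analytic above that point.
\medskip

Write $|x|$ for the supremum norm on $\Z^d$, and let $J:\Z^d\setminus\{0\}\to(0,\infty)$ satisfy $J(x)=J(-x)$. Given $\beta>0$, \emph{long range percolation} is the random multigraph $\om=\om_\beta$ on $\Z^d$ in which each pair $xy$ independently carries a Poisson number of edges with mean $\beta J(x-y)$. We treat two cases:
\begin{enumerate}[(A)]
\item $d\geq1$, $d<s<2d$, and $|x|^sJ(x)$ is bounded away from $0$ and $\infty$;
\item $d=1$, $s=2$, and $n^2J(n)\to1$.
\end{enumerate}
For $d=1$ these are all the exponents at which there is a phase transition \cite{Sch,NS}. Writing $\mathcal C$ for the cluster of the origin, let
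\[\theta(\beta)=\P(|\mathcal C|=\infty),\qquad \tau_x(\beta)=\P(x\in\mathcal C),\qquad \kappa(\beta)=\E(|\mathcal C|^{-1}),\]
and $\bc=\inf\{\beta:\theta(\beta)>0\}$.

Kesten \cite{Kes} asked whether the percolation density is analytic in the supercritical phase. For nearest-neighbour percolation, this was proved on $\Z^d$ by Georgakopoulos \& Panagiotis \cite{GP}, and on non-amenable transitive graphs by Hermon \& Hutchcroft \cite{HH}. For long range models, \cite{GP} gives analyticity of the susceptibility below $\bc$. Above $\bc$, the strongest result we know of is due to Moreno Alonso \& Komj\'athy \cite{MK}, who proved infinite differentiability in case (A) and in its analogue on transitive graphs of polynomial growth. In case (B) we know of no earlier proof that $\theta$ is even once differentiable at every $\beta>\bc$.

\begin{thm}\label{main}
In cases (A) and (B), the functions $\theta$, $\kappa$ and $\tau_x$, $x\in\Z^d$, are real analytic on $(\bc,\infty)$.
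\end{thm}

\subsection{Finite clusters on the line}

The proof for the nearest-neighbour lattice renormalises at one large scale. This cannot be copied on $\Z$, where every finite range truncation of the model is subcritical. Nor can we sum over the possible finite clusters as in \cite{Kes,HH}, since their size does not have an exponential tail.

Case (B) is the most delicate. Here $\theta$ jumps at $\bc$ \cite{AN}, and the size of finite clusters has a polynomial tail above $\bc$. When $J(1)$ is large, Imbrie \& Newman \cite{IN} found an `intermediate phase' above $\bc$, in which the truncated two-point function decays with an exponent that varies with $\beta$. In part of this phase the truncated susceptibility is infinite. Theorem~\ref{main} says that none of this produces a singularity in $\theta$.

The reason is that, in case (B), the pairs leaving an interval of length $n$ have total $J$-weight of order $\log n$. A polynomial tail for the length is therefore an exponential tail for the weight of the boundary. To exploit this we add a few random edges to $\om$, and decide whether the origin is joined to infinity by inspecting the new edges on a set of pairs whose weight has an exponential tail.

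We use two published results on percolation. The first builds on work of Berger \cite{Ber}.

\begin{thm}[Biskup {\cite[Theorem 3.2]{Bis}}]\label{biskup}
In case (A), suppose that $\theta(\beta)>0$ and $s<s'<2d$. There is $\rho>0$ such that, for all large $m$, the graph induced by $\om_\beta$ on a cube of side $m$ has a cluster of at least $\rho m^d$ vertices with probability at least $1-\exp(-\rho m^{2d-s'})$.
\end{thm}

\begin{thm}[Aizenman \& Newman \cite{AN}]\label{an}
In case (B), if $\theta(\beta)>0$ then $\beta\theta(\beta)^2\geq1$.
\end{thm}

We also use the Mecke formula \cite[Theorem 4.4]{LP}. It says that the expectation of a sum over tuples of distinct edges of a Poisson process is obtained by summing over their possible positions, weighted by the intensities, with those edges added to the configuration. Other borrowed ideas are credited where they appear.

\subsection{Outline of the paper}

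Section~\ref{seccrit} gives a criterion for analyticity (Proposition~\ref{crit}) in terms of a hierarchy of blocks. We verify it for case (A) in Section~\ref{secA}, and for case (B) in Section~\ref{secB}. Section~\ref{secopen} lists some open problems.

We couple the graphs $\om_\beta$ by letting edges arrive on each pair $xy$ at rate $J(x-y)$. We write $\om[V]$ for the graph induced on $V$, and $J(\Pi)$ for the total weight of a set $\Pi$ of pairs. The \emph{length} of $xy$ is $|x-y|$. The constants $c,C>0$ may change from line to line, but never depend on the scales involved.

\section{A criterion for analyticity}\label{seccrit}

\subsection{Blocks, labels and defects}

Fix $\beta$ and positive integers $\ell,R,M$ with $R\leq\ell/2$. A pair or edge is \emph{short} if its length is at most $R$, and \emph{long} otherwise. Let $A(x)$ be the cluster of $x$ formed by the short edges of $\om$. Call $x$ \emph{small} if $A(x)$ has at most $M$ vertices and diameter at most $3\ell$, and \emph{large} otherwise. All distances and diameters refer to the norm on $\Z^d$.

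A \emph{block} of \emph{level} $j\geq0$ is a set $B=2^j\ell(z+[0,1)^d)\cap\Z^d$ with $z\in\Z^d$. Its side is $r(B)=2^j\ell$, and its \emph{parent} is the block of level $j+1$ containing it. Blocks of the same level are \emph{neighbours} if their distance is at most $1$, so each block is its own neighbour.

If $B$ has level $0$, let $\Pi(B)$ be the set of pairs with an end within distance $3\ell$ of $B$. Otherwise let $\Pi(B)$ be the set of pairs with an end in $B$ and length more than $r(B)/4$; these are all long. In both cases put
\[w(B)=1+\beta J(\{\text{long pairs in }\Pi(B)\}).\]

A \emph{labelling} is a measurable rule which, given $\om$, declares each block \emph{good} or \emph{bad}, and assigns to each good block a cluster of $\om$, its \emph{label}, so that the following hold.
\begin{enumerate}[(L1)]
\item Two good blocks have the same label if they are neighbours, or if one is the parent of the other.
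\item The label of a good block of level $0$ contains all large vertices of that block.
\item The size of the label of a good block tends to infinity with its level, uniformly in the block.
\end{enumerate}

A \emph{system of defects} for the labelling is a countable family of objects $D$. Each comes with a finite set of blocks, a number $p(D)\geq0$, and an event `$D$ is \emph{present}'. We write $B\in D$ for its blocks, and put $w(D)=\sum_{B\in D}w(B)$. We require the following.
\begin{enumerate}[(D1)]
\item Almost surely, every bad block belongs to a present defect.
\item Let $D_1,\ldots,D_n$ be distinct, and let $F$ be a finite collection of long edges which is a measurable function of the short edges of $\om$. Then
\[\P(D_1,\ldots,D_n\text{ are present in }\om\cup F)\leq\prod_ip(D_i).\]
\end{enumerate}

Condition \eqref{KP} below has the form of the Koteck\'y--Preiss condition \cite{KP}.

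\begin{proposition}\label{crit}
There is $c_0>0$, depending only on $J$, with the following property. Suppose that
\begin{equation}\label{smallrate}\beta MR^{d-s}\leq c_0,\end{equation}
and that there are a labelling, a system of defects and $a\in(0,1]$ such that
\begin{equation}\label{KP}
\sum_{j\geq0}\ \sup_{B\text{ of level }j}\ \sum_{D\ni B}p(D)\ee^{aw(D)}\leq c_0a.
\end{equation}
Put $t_0=\min\{\beta,c_0/M,c_0/\ell^d\}$. Then $\theta$, $\kappa$ and all $\tau_x$ are analytic on $(\beta,\beta+t_0)$.
\end{proposition}

\subsection{The exploration}

Let $0<t\leq t_0$ and let $\zeta$ be a copy of $\om_t$ independent of $\om$, so that $\om\cup\zeta$ has the law of $\om_{\beta+t}$. A \emph{link} is a long edge of $\om$ or any edge of $\zeta$. Say that a block $B$ \emph{sees} a block $I$ if $r(I)\geq r(B)/4$ and $\dist(B,I)\leq r(I)$. A block sees at most $6^d$ blocks of each level.

Fix vertices $o,o'$. We define the \emph{active} vertices, \emph{found} blocks and \emph{examined} pairs to be the smallest sets obeying these rules.
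\begin{enumerate}[(E1)]
\item The vertices $o,o'$ are active, as are the ends of every link on an examined pair.
\item Let $B$ be a found block, or a block of level $0$ containing an active vertex. If $B$ sees a block of a present defect $D$, then all blocks of $D$ are found.
\item The pairs in $\Pi(B)$ are examined for every found $B$. The pairs meeting $A(x)$ are examined for every small active $x$.
\end{enumerate}
The exploration is \emph{finite} if there are finitely many active vertices and found blocks. Let $W$ be the $J$-weight of the examined pairs, and let $\om'$ consist of $\om$ and the edges of $\zeta$ on examined pairs.

\begin{lem}\label{correct}
Almost surely, if the exploration is finite then each of the events $o\conn o'$ and $o\conn\infty$ holds in $\om\cup\zeta$ if and only if it holds in $\om'$.
\end{lem}

\begin{lem}\label{cheap}
Under the hypotheses of Proposition~\ref{crit} the exploration is almost surely finite, and $\E(\ee^{\eps W})\leq2$ for some $\eps>0$ not depending on $o$, $o'$ or $t$.
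\end{lem}

We first deduce the proposition, and then prove the two lemmas.

\begin{proof}[Proof of Proposition~\ref{crit}]
Fix $\om$. For a finite multigraph $\xi$, let $\Pi_\xi$ be the set of pairs examined when $\zeta=\xi$. Call $\xi$ \emph{complete} if this exploration is finite and all edges of $\xi$ lie on $\Pi_\xi$. The rules consult $\zeta$ only on pairs that are already examined. Hence, for complete $\xi$, the examined part of $\zeta$ equals $\xi$ exactly when $\zeta$ agrees with $\xi$ on $\Pi_\xi$. This has probability $c(\xi)t^{|\xi|}\ee^{-tJ(\Pi_\xi)}$, where $|\xi|$ is the number of edges and $c(\xi)>0$ does not depend on $t$.

Let $\mathcal A$ be either event in Lemma~\ref{correct}. By the two lemmas, its probability at parameter $\beta+t$ is $h(t)$, where
\[h(z)=\E\sum_{\xi\text{ complete}}\mathbf 1\{\om\cup\xi\in\mathcal A\}\,c(\xi)z^{|\xi|}\ee^{-zJ(\Pi_\xi)}.\]
Each summand is entire. If we replace the summands by their absolute values, the result is at most $\E(\ee^{(|z|-\operatorname{Re}z)W})$ computed at $t=|z|$. This is at most $2$ on the open set
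\[\Omega=\{z:0<|z|<t_0,\ |z|-\operatorname{Re}z<\eps\}\supset(0,t_0).\]
By Cauchy's formula, the suprema of the summands over any closed disc in $\Omega$ also have an integrable sum. So $h$ is holomorphic and bounded by $2$ on $\Omega$. This deals with $\theta$ and $\tau_x$.

Finally, $\kappa$ is the limit of the expected number of clusters per vertex in large cubes. Differentiating in a cube and using bounded convergence gives
\[\kappa(\beta+t)=\kappa(\beta)-\frac12\int_0^t\sum_{x\neq0}J(x)\bigl(1-\tau_x(\beta+u)\bigr)\,du.\]
The series converges uniformly on $\Omega$, so $\kappa$ is analytic too.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{correct}]
We colour the vertices with clusters of $\om'$ so that every edge of $\om\cup\zeta$ is monochromatic. Let $\varphi(x)$ be the least of the numbers
\[|x-v|\quad(v\text{ active}),\qquad\max\{\dist(x,B),r(B)/4\}\quad(B\text{ found}).\]
Then $|\varphi(x)-\varphi(y)|\leq|x-y|$. By (D1) and (E2),
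\begin{equation}\label{found}
\text{a bad block $I\ni x$ with $r(I)\geq\varphi(x)$ is found, and so }\varphi(x)\leq r(I)/4.
\end{equation}
Let $I(x)$ be the smallest block containing $x$ with side at least $\varphi(x)$. Let $S$ be the union of the found blocks of level $0$ and of the sets $A(x)$, over all small $x$ which are active or lie in such a block. The set $S$ is finite, and every pair meeting it is examined.

If $I(x)$ is bad then, by \eqref{found} and minimality, it is found and has level $0$. So $I(x)$ is good for $x\notin S$, and we colour such an $x$ with the cluster of $\om'$ containing the label of $I(x)$. We colour each $x\in S$ with its own cluster in $\om'$. Call a vertex \emph{true} if it belongs to its colour. Vertices of $S$ are true, and by (L2) so are large vertices with $\varphi\leq\ell$. In particular, active vertices are true.

We claim that if $x,y\notin S$ have different colours, then $xy$ is long and examined. Let $m\geq0$ be minimal with $2^m\ell\geq\max\{\varphi(x),\varphi(y),|x-y|\}$. The blocks of level $m$ containing $x$ and $y$ are neighbours. By (L1), after possibly exchanging $x$ and $y$, there is a bad block $I\supseteq I(x)$ of level at most $m$. By \eqref{found} it is found and $\varphi(x)\leq r(I)/4$. Its level is positive, since $x\notin S$. If $|x-y|\leq r(I)/4$ then $\varphi(y)\leq r(I)/2$, contradicting the minimality of $m$. Thus $xy\in\Pi(I)$, which proves the claim.

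Now consider an edge $xy$ of $\om\cup\zeta$. A link on an examined pair belongs to $\om'$ and has true ends, so it is monochromatic. Any other link avoids $S$, so it is monochromatic by the claim. The claim also covers short edges of $\om$ avoiding $S$, while those inside $S$ have true ends. There remain short edges of $\om$ with $x\in S$ and $y\notin S$. Here $x$ is large, since otherwise $y\in A(x)\subseteq S$. So $x$ lies in a found block of level $0$, and $y$ is large with $\varphi(y)\leq\ell$. Again both ends are true.

The cluster of $o$ in $\om\cup\zeta$ is therefore monochromatic. If it contains $o'$ then $o\conn o'$ in $\om'$, as both vertices are true. If it is infinite, then it contains vertices $x\notin S$ for which $I(x)$ has arbitrarily high level. By (L3) the colour of $o$ is then infinite. The reverse implications are trivial.
\end{proof}

The next proof compares clusters joined by long edges with a subcritical branching process, as is done for a hierarchical model in \cite{GH}. Here the defects must be included among the individuals.

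\begin{proof}[Proof of Lemma~\ref{cheap}]
The links form a Poisson process independent of the short edges of $\om$, with intensity
\[\nu(xy)=(\beta\mathbf 1\{|x-y|>R\}+t)J(x-y).\]
If $c_0$ is small then $\nu(\Pi(B))\leq2w(B)$ for all $B$. Also, for $B$ of level $0$,
\begin{equation}\label{rates}
\sum_{B'\text{ of level }0}\ \sup_{x\in B}\sum_{y\in B'}\nu(xy)\leq C(\beta R^{d-s}+t)\leq Cc_0/M,
\end{equation}
with $C$ depending only on $J$. Indeed, each of the $3^d$ neighbours of $B$ contributes at most the total intensity at a vertex, and the other blocks contribute $O((\beta+t)\ell^{d-s})$ together.

An \emph{object} is a present defect, a link, or the \emph{root} $oo'$, which we treat as one more link. Put $w=1$ on links. The \emph{successors} of an object are as follows.
\begin{itemize}
\item For a defect $D$: the present defects having a block seen by a block of $D$, and the links on $\bigcup_{B\in D}\Pi(B)$.
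\item For a link: the present defects having a block seen by the level $0$ block of one of its ends, and the links meeting $A(x)$ for a small end $x$.
\end{itemize}
The exploration reaches exactly the objects obtained from the root by repeatedly taking successors. Let $Z$ be the sum of $w$ over these objects. Then $W$ is at most a multiple of $Z$ depending only on $J,\beta,\ell,M$. So it suffices to prove $\E(\ee^{\lambda Z})\leq2$ for $\lambda=a/32$.

Consider finite rooted trees $T$ of distinct objects, starting at the root, in which children are successors. Put
\[g(T)=\prod_{v\text{ without children}}(\ee^{\lambda w(v)}-1)\prod_{v\text{ with children}}\ee^{\lambda w(v)}.\]
By induction on the height, the sum of $g$ over the subtrees of $T$ containing its root is $\prod_{v\in T}\ee^{\lambda w(v)}-1$. Exhausting a spanning tree of the objects reached, we get
\begin{equation}\label{trees}\ee^{\lambda Z}\leq1+\sum_Tg(T).\end{equation}

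The \emph{type} of a defect is the defect itself. The type of a link is the pair of level $0$ blocks containing its ends. We define a deterministic kernel $k$ on types.
\begin{itemize}
\item For a defect $D$, let $k(\sigma,D)$ be $p(D)$ if $D$ is a successor of objects of type $\sigma$ whenever it is present, and $0$ otherwise.
\item For a link type $\sigma'$, let $k(D,\sigma')$ be the $\nu$-measure of the pairs of type $\sigma'$ in $\bigcup_{B\in D}\Pi(B)$. These numbers sum over $\sigma'$ to at most $2w(D)$.
\item For link types $\sigma,\sigma'$, let $k(\sigma,\sigma')$ be the sum of $2M\sup_{x\in B}\sum_{y\in B'}\nu(xy)$ over the orderings $(B,B')$ of $\sigma'$ with $B$ within distance $3\ell$ of a block of $\sigma$. Whatever the short edges, this bounds the intensity of successors of type $\sigma'$ of any link of type $\sigma$. By \eqref{rates}, these numbers sum over $\sigma'$ to at most $1/4$ if $c_0$ is small.
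\end{itemize}

Fix an ordered tree whose vertices are marked with types, the defects $D_1,\ldots,D_n$ among them being distinct. We claim that the expected number of ways to realise it by distinct objects is at most the product of $k$ over its edges. Condition on the short edges of $\om$, and apply the Mecke formula to the links. This gives a sum, over positions for the links, of the product of their intensities times
\[\P(D_1,\ldots,D_n\text{ are present in }\om\cup F\mid\text{short edges of }\om),\]
where $F$ consists of those added links which belong to $\om$. Bound this probability by its supremum $X$ over all $F$. There are countably many $F$, so we can measurably choose one that nearly attains the supremum, and (D2) gives $\E(X)\leq\prod_ip(D_i)$. Summing over the positions of the links, from the leaves towards the root, proves the claim.

A set of $m$ children can be ordered in $m!$ ways. It follows that the trees of height at most $n$ contribute at most $f_n(\text{type of the root})$ to the expected sum in \eqref{trees}, where $f_{-1}=0$ and
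\[f_{n}(\sigma)=\exp\Bigl(\lambda w(\sigma)+\sum_{\sigma'}k(\sigma,\sigma')f_{n-1}(\sigma')\Bigr)-1.\]
We show inductively that $f_n\leq a/4$ on link types, and that $f_n(D)\leq\ee^{aw(D)}$. Take $6^dc_0\leq1/64$. By \eqref{KP}, the defects having a block seen by one given block contribute at most $a/64$ to the exponent. For a link type the exponent is thus at most $a/32+2a/64+a/16=a/8$, and $\ee^{a/8}-1\leq a/4$. For a defect it is at most $w(D)(a/32+a/64+a/2)\leq aw(D)$. Hence $\E(\ee^{\lambda Z})\leq1+a/4$.
\end{proof}

\subsection{Reduction of Theorem~\ref{main}}\label{secred}

For the rest of the paper, fix $\bc<\beta_0<\beta_1<\beta_2<\beta_*$. We will find $\ell,R,M$ such that the hypotheses of Proposition~\ref{crit} hold for every $\beta\in[\beta_2,\beta_*]$. Then $t_0$ is bounded below, and taking $\beta$ just below $\beta_*$ gives analyticity at $\beta_*$. As $\beta_*>\bc$ is arbitrary, this proves Theorem~\ref{main}. All estimates below are uniform in $\beta\in[\beta_2,\beta_*]$.

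In both cases we use the following standard sprinkling argument.

\begin{lem}\label{absorb}
Let $V\subseteq V'$ be finite, and condition on the edges arriving by time $\beta_1$. Suppose that $G$ is contained in one cluster of $\om_{\beta_1}[V']$, and that each vertex of $V$ has at least $\rho m^d$ vertices of $G$ within distance $m$. Then, with probability at least $1-|V|\exp(-c\rho Mm^{d-s})$, every cluster of $\om_\beta[V]$ with more than $M$ vertices is joined to $G$ in $\om_\beta[V']$.
\end{lem}
\begin{proof}
Condition also on $\om_\beta[V\setminus G]$. The pairs between $G$ and a cluster of this graph with more than $M$ vertices have weight at least $c\rho Mm^{d-s}$. Edges arrive on them for a further time of at least $\beta_2-\beta_1$. There are at most $|V|$ such clusters.
\end{proof}

\section{The case $d<s<2d$}\label{secA}

Here the defects will be single blocks. We need the probability that a block of side $r$ is bad to be exponentially small in $r^{2d-s}$, with no loss in the exponent. We obtain this by joining up clusters in much smaller cubes, an idea also used in the large deviation estimates of \cite{JKM}.

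Put $g=2d-s\in(0,d)$, and let $\rho$ be given by Theorem~\ref{biskup} at $\beta_0$, with $2d-s'=g/2$. Choose $\alpha\in(0,1)$, and then $\delta>0$, so that
\[(1-\alpha)d<g<(1-\alpha)d+\alpha g/2,\qquad\delta<\min\{1-\alpha,\ \alpha d,\ (1-\delta)(s-d)\}.\]
Let $\ell$ be a large power of $2$, and put $R=\lfloor\ell^{1-\delta}\rfloor$ and $M=\lfloor\ell^\delta\rfloor$. Then \eqref{smallrate} holds. Since $MR\leq\ell$, a vertex $x$ is large exactly when $|A(x)|>M$, and this is witnessed within distance $\ell$ of $x$.

Divide each block of side $r$ into \emph{cells}, whose side $m$ is the largest power of $2$ not exceeding $r^\alpha$. If the graph induced on a cell has a cluster of at least $\rho m^d$ vertices, choose one by a fixed rule and call it the \emph{seed} of the cell. By the choice of $\delta$, seeds at level $0$ consist of large vertices.

Let $\mathcal N(B)$ consist of the neighbours and the parent of $B$, and let $B^+$ be their union, a cube of side $3r(B)$. Fix $c_1>0$ with $(3c_1)^d\leq\rho/10$. We declare $B$ bad if one of the following holds.
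\begin{enumerate}[(i)]
\item Some block in $\mathcal N(B)$ has seeds in less than $9/10$ of its cells.
\item There are $B',B''\in\mathcal N(B)$, and two sets of seeds covering at least a fifth of the cells of $B'$ and of $B''$ respectively, with no edge of length more than $c_1r(B)$ from the first set to the second.
\item $B$ has level $0$, and its large vertices do not all lie in one cluster of $\om[B^+]$.
\end{enumerate}

Suppose $B$ is good and $B'\in\mathcal N(B)$. Then some cluster of $\om$ contains the seeds of more than half of the cells of $B'$. Otherwise we could group the clusters greedily into two families, each containing the seeds of at least a fifth of the cells, and (ii) would hold. Since (ii) fails, this cluster is also the same for all $B'\in\mathcal N(B)$. We take it as the label of $B$, and (L1)--(L3) follow.

\begin{lem}\label{jointA}
There are $c,\gamma>0$ such that the following holds for large $\ell$. Put $u(B)=\ell^\gamma$ at level $0$ and $u(B)=r(B)^g$ at other levels. For every finite set $\mathcal B$ of blocks, and every $F$ as in (D2),
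\[\P(\text{all blocks of $\mathcal B$ are bad in }\om\cup F)\leq\prod_{B\in\mathcal B}\ee^{-cu(B)}.\]
\end{lem}
\begin{proof}
We take $\gamma<g$ small. There are $3^{|\mathcal B|}$ ways to give each block a reason for being bad, and in each of them one reason accounts for a third of $\sum u(B)$. Since $u\geq\ell^\gamma$, it is enough to show that a family with $\sum u(B)=U$ is bad for one specified reason with probability at most $\ee^{-cU}$.

\emph{Reason (i).} This event is decreasing, so we may ignore $F$. If a block has $N$ cells of side $m$, then a tenth of them lack seeds with probability at most $2^N\exp(-\rho m^{g/2}N/10)$. By the choice of $\alpha$, (i) therefore has probability at most $\exp(-r(B)^{g+\gamma})$. Some level $j$ accounts for at least $U/(2(j+1)^2)$ of the total. At least a fraction $3^{-d}$ of the family's blocks at that level have disjoint sets $B^+$. By independence, the probability is at most
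\[\exp\Bigl(-\frac{3^{-d}(2^j\ell)^\gamma U}{2(j+1)^2}\Bigr)\leq\ee^{-U}.\]

\emph{Reason (ii).} Let $r=r(B)$, and condition on all edges of $\om$ of length at most $c_1r$. For large $\ell$ this determines $F$, and the seeds in $\om\cup F$ of the blocks in $\mathcal N(B)$. There are $\exp(O(r^{(1-\alpha)d}))$ choices for the two sets of seeds, and each set has at least $\rho r^d/5$ vertices. By the choice of $c_1$, at least $cr^{2d}$ pairs between them have length in $(c_1r,3r]$. So the conditional probability of (ii) is at most $\exp(-cr^g)$.

These events are conditionally independent for blocks of one level with disjoint sets $B^+$. They are also determined by the edges of length at most $3r$. Fix $q$ with $2^qc_1\geq3$, and divide the family into $3^dq$ classes, by position modulo $3$ and level modulo $q$. Within a class the bounds multiply, as we see by revealing the edges in order of length. Some class accounts for $U/(3^dq)$ of the total.

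\emph{Reason (iii).} Adding long edges cannot cause this event, so we may again ignore $F$. It depends only on $\om[B^+]$, so it suffices to bound its probability by $\exp(-\ell^\gamma)$. Divide $B^+$ into cubes whose side $m_0$ is a power of $2$ of order $\ell^{\delta/(2d)}$. Except with probability $C\ell^d\exp(-\rho m_0^{g/2})$, each cube has a cluster of at least $\rho m_0^d$ vertices at time $\beta_0$; choose one in each. Except with probability $C\ell^d\exp(-cm_0^g)$, the chosen clusters of adjacent cubes are all joined by time $\beta_1$. Now apply Lemma~\ref{absorb} to their union, with $V=V'=B^+$, noting that $Mm_0^{d-s}\geq c\ell^{\delta/2}$.
\end{proof}

Let the defects be the blocks, each present when it is bad, with $p(B)=\ee^{-cu(B)}$. Then (D1) is trivial and (D2) is Lemma~\ref{jointA}. We have $w(B)\leq C\ell^d$ at level $0$, and $w(B)\leq Cr(B)^g$ at other levels. With $a=\ell^{-d}$, the left side of \eqref{KP} is therefore at most
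\[C\ee^{-c\ell^\gamma}+\sum_{j\geq1}\ee^{-c(2^j\ell)^g}=o(\ell^{-d}).\]
This proves Theorem~\ref{main} in case (A).

\section{The inverse-square model}\label{secB}

We now assume (B). We first prove a substitute for Theorem~\ref{biskup}. We then set up a renormalisation scheme, which is applied twice: once to control the large vertices, and once to construct the defects.

\subsection{Giant clusters in intervals}

The next lemma expresses the divergence of $\sum nJ(n)$.

\begin{lem}\label{cut}
For all $\eta,E>0$ there is $\sigma>0$ such that the following holds for large $n$. Let $P,Q$ be disjoint subsets of an interval of $n$ vertices, each of size at least $\eta n$. Suppose every subinterval of $r\geq\sigma n$ vertices contains at least $\eta r$ vertices of $P\cup Q$. Then the pairs between $P$ and $Q$ have weight at least $E$.
\end{lem}
\begin{proof}
Let $\sigma n\leq r\leq n$. Every subinterval of $r$ vertices contains $\eta r/2$ vertices of $P$ or $\eta r/2$ vertices of $Q$, and by averaging both alternatives occur. Sliding the subinterval one step at a time, we find one with at most $r+1$ vertices for which both hold. So at least $\eta^2r^2/8$ pairs between $P$ and $Q$ have length in $(\eta r/8,r]$, and these have weight at least $c\eta^2$. For small $\sigma$ we can choose as many values of $r$ as we like for which these ranges are disjoint.
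\end{proof}

Let $K$ be the set of vertices in infinite clusters of $\om_{\beta_0}$. By the ergodic theorem, it has density $\theta(\beta_0)$.

\begin{lem}\label{giant}
Let $0<\eps<1$, and let $\Lambda$ be an interval of $n$ vertices. With probability tending to $1$ as $n\to\infty$, one cluster of $\om_{\beta_1}[\Lambda]$ contains all but at most $\eps n$ vertices of $K\cap\Lambda$.
\end{lem}
\begin{proof}
We reduce the number of relevant clusters by sprinkling in nested intervals, in the spirit of Benjamini \& Tassion \cite{BT}. Constants may depend on $\eps$.

Let $U\supseteq K\cap\Lambda$ be the set of vertices of $\Lambda$ joined to $\Z\setminus\Lambda$ in $\om_{\beta_0}$. For $j\geq0$, obtain $\Lambda_j$ by removing $\lfloor2^{-j}\eps n/8\rfloor$ vertices from each end of $\Lambda$. Put $s_j=\beta_0+2^{-j-1}(\beta_1-\beta_0)$, and let $N_j$ count the clusters of $\om_{s_j}[\Lambda]$ meeting $U\cap\Lambda_j$. We first show that, for $Y\geq4$,
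\begin{equation}\label{tight}\limsup_{n\to\infty}\P(N_0>Y)\leq CY^{-1/2}.\end{equation}

Put $Y_j=16^jY$ and $h=\lceil\log_2\log n\rceil$. The number of edges of $\om_{\beta_0}$ leaving $\Lambda$ bounds $N_h$ and has mean $O(\log n)$, so $\P(N_h>Y_h)\to0$. Let $\mathcal G$ be the event that, for every $j<h$, both intervals of $\Lambda_{j+1}\setminus\Lambda_j$ contain at least $2^{-j}\eps\theta(\beta_0)n/32$ vertices of $K$. The pointwise ergodic theorem, applied from each end of $\Lambda$, gives $\P(\mathcal G)\to1$. So \eqref{tight} follows once we show, for $j<h$, that
\begin{equation}\label{step}
\P(\mathcal G,\ N_{j+1}\leq Y_{j+1},\ N_j>Y_j)\leq C2^{-j/2}Y^{-1/2}.
\end{equation}

For $t\in[s_{j+1},s_j]$, let $\Delta_t$ be the set of ordered pairs of vertices of $U\cap\Lambda_{j+1}$ lying in different clusters of $\om_t[\Lambda]$. Put $\mathcal E_t=\sum_{(u,y)\in\Delta_t}|u-y|^{-2}$ and $\mathcal H=\{N_{j+1}\leq Y_{j+1}+1\}$. As $t$ increases, the number of clusters meeting $U\cap\Lambda_{j+1}$ drops by one at rate at least $c\mathcal E_t$. Hence $\int_{s_{j+1}}^{s_j}\E(\mathcal E_t\mathbf 1_{\mathcal H})\,dt\leq CY_{j+1}$, and we can fix a deterministic $t$ with
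\begin{equation}\label{energy}\E(\mathcal E_t\mathbf 1_{\mathcal H})\leq C2^jY_j.\end{equation}

Let $X$ count the pairs $(u,e)$ such that $e=xy$ is an edge of $\om_{\beta_0}$, both $u$ and $x$ lie in $\Lambda_{j+1}$, either $x\leq u<y$ or $y<u\leq x$, and one of the following holds:
\begin{enumerate}[(a)]
\item $y\notin\Lambda_{j+1}$;
\item in the process with $e$ deleted, $\mathcal H$ holds and $(u,y)\in\Delta_t$.
\end{enumerate}
Since $\sum_{i\geq k}J(i)\leq C/k$, the expected number of pairs of kind (a) is at most $Cn$. By the same bound, the Mecke formula, the Cauchy--Schwarz inequality and \eqref{energy},
\[\E(X)\leq Cn+C\,\E\Bigl(\mathbf 1_{\mathcal H}\sum_{(u,y)\in\Delta_t}\frac1{|u-y|}\Bigr)\leq Cn+Cn\,\E(\mathcal E_t\mathbf 1_{\mathcal H})^{1/2}\leq Cn(2^jY_j)^{1/2}.\]

Suppose the event in \eqref{step} holds. Then more than $Y_j$ clusters of $\om_t[\Lambda]$ meet $U\cap\Lambda_j$. For each, choose a self-avoiding path of $\om_{\beta_0}$ from one of its vertices in $\Lambda_j$ to $\Z\setminus\Lambda$, stopped on leaving $\Lambda$. At least half of these paths first leave $\Lambda_{j+1}$ on the same side, say the right.

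Take $u\in K$ in the right interval of $\Lambda_{j+1}\setminus\Lambda_j$, and one of those paths whose cluster does not contain $u$. Let $e=xy$ be its first edge ending at a vertex $y>u$. We check that $(u,e)$ is counted by $X$. We have $x\in\Lambda_{j+1}$, and may assume $y\in\Lambda_{j+1}$. After deleting $e$, the vertex $y$ stays in $U$ because of the rest of the path. The vertex $u$ stays in $U$ because $e$ lies inside another cluster. The two remain in different clusters, and $N_{j+1}$ increases by at most one. So (b) holds.

Different paths give different edges, so $X\geq c2^{-j}n(Y_j/2-1)$. Markov's inequality now gives \eqref{step}, and hence \eqref{tight}.

Put $\eta=\min\{\eps/2,\theta(\beta_0)/12\}$, fix $E$, and take $\sigma$ from Lemma~\ref{cut}. With probability tending to $1$, the set $K$ has density at least $\theta(\beta_0)/2$ in every subinterval of $\Lambda_0$ with at least $\sigma|\Lambda_0|$ vertices. Condition on the process up to time $s_0$, assuming this and $N_0\leq Y$. If the conclusion fails, then each cluster of $\om_{\beta_1}[\Lambda]$ misses at least $\eps n/2$ vertices of $K\cap\Lambda_0$. Grouping clusters, we can then split $K\cap\Lambda_0$ into sets $P,Q$ of size at least $\eta n$ with no edge between them at time $\beta_1$. This split respects the clusters of $\om_{s_0}[\Lambda]$, so there are at most $2^Y$ candidates. By Lemma~\ref{cut}, the conditional probability is at most $2^Y\ee^{-(\beta_1-s_0)E}$. Let $n$, then $E$, then $Y$ tend to infinity.
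\end{proof}

\subsection{A renormalisation scheme}\label{secren}

Our scheme is a variant of those of Newman \& Schulman \cite{NS} and Duminil-Copin, Garban \& Tassion \cite{DGT}. We record the whole multi-scale history of each failure, much as in the contours of \cite{FS,IN}.

A \emph{core system} of scale $n$ and density $\vartheta$ is a rule, commuting with translation by $n$, which declares each interval $B=[in,(i+1)n)$ \emph{sound} or \emph{unsound}. It gives each sound $B$ a \emph{core}, a subset of $B$ of size at least $\vartheta n$. Writing $B^*$ for the $10n$-neighbourhood of $B$, we require that the state and core of $B$ depend only on $\om[B^*]$. We also require that the cores of equal or adjacent sound intervals $B,B'$ lie in one cluster of $\om[B^*\cup B'^*]$. Let $\delta$ be an upper bound for the probability that $B$ is unsound.

Suppose that the parameter of $\om$ is at least $\beta_1$, and that $\beta_1\vartheta^2>1$. Fix $1<b<\min\{2,\beta_1\vartheta^2\}$, and put $\gamma=(b-1)/4$. We take $n$ large, and $L$ a large power of $2$, both in terms of $J,\beta_1,\vartheta,b$ only. Put
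\[L_k=2^kL,\qquad n_0=n,\qquad n_{k+1}=L_kn_k.\]
A \emph{$k$-interval} is a set $[in_k,(i+1)n_k)$. Its \emph{container} is the $(k+1)$-interval containing it.

Suppose that states and cores have been defined for $k$-intervals. Join two unsound $k$-intervals if their containers are equal or adjacent, and call the resulting components \emph{clumps}. The $L_k$ intervals on each side of a clump are sound. A clump is \emph{narrow} if it consists of one interval or of two adjacent ones. It is \emph{healed} if it is narrow, and an edge with length in $(21n_k,n_{k+1}]$ joins the cores of sound $k$-intervals on opposite sides of it. A $(k+1)$-interval is unsound if it contains a member of an unhealed clump. Otherwise it is sound, and its core is the union of the cores of the sound $k$-intervals in it.

The union of two equal or adjacent sound $(k+1)$-intervals meets at most one clump, and that clump is healed. Induction therefore gives the following.
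\begin{enumerate}[(R1)]
\item The states and cores of $k$-intervals depend only on edges of length at most $21n_k$.
\item The core of a sound $k$-interval has size at least $\vartheta n_k\prod_{j<k}(1-2/L_j)\geq(1-4/L)\vartheta n_k$.
\item The cores of equal or adjacent sound $k$-intervals are connected using edges of length at most $21n_k$, within distance $10n_k$ of those intervals.
\end{enumerate}

Condition on the edges of length at most $21n_k$, and consider a narrow clump. Any edge between the $i$th core on its left and the $j$th core on its right heals it, provided $22\leq i+j\leq L_k-2$. By (R2), for large $n$ and $L$ the intensity of such edges is at least
\[b\sum_{m=22}^{L_k-2}\frac{m-1}{(m+2)^2}\geq b\log L_k-\log C_0,\]
where $C_0$ is an absolute constant. No edge of length at most $n_{k+1}$ passes over two clumps. Thus
\begin{equation}\label{heal}
\text{narrow clumps fail to heal independently, each with probability at most }C_0L_k^{-b}.
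\end{equation}

A \emph{$k$-run} is a maximal string of consecutive unsound $k$-intervals. The containers of an unhealed clump form a $(k+1)$-run, and every $(k+1)$-run comes from exactly one clump. Call the $k$-runs in that clump its \emph{children}. A finite run has a finite tree of descendants, reaching down to $0$-runs. A \emph{shape} is any tree of strings of intervals that can arise in this way. It \emph{occurs} if it is the tree of descendants of some run. Define
\[p(T)=\delta^{N/21}\prod C_0L_k^{-b},\]
where $N$ is the number of $0$-intervals in the shape $T$. The product has one factor for each $k$-run of $T$ which is an only child and has at most two members.

If no two of $T_1,\ldots,T_m$ share a run, then
\begin{equation}\label{product}\P(T_1,\ldots,T_m\text{ occur})\leq\prod_ip(T_i).\end{equation}
Indeed, $0$-intervals whose indices agree modulo $21$ have independent states, which gives the power of $\delta$. Every other factor corresponds to a narrow clump that fails to heal. So we can apply (R1) and \eqref{heal} for $k=0,1,\ldots$ in turn.

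Let $v(T)$ be the product of $L_j^\gamma$ over all $j$ and all $j$-intervals in $T$. If the root of $T$ consists of $m$ $k$-intervals, put $q(T)=p(T)v(T)L_k^{3(m-2)_+}$. Let $Q_k$ be the sum of $q(T)$ over the shapes whose root starts at a given $k$-interval. Since $m\leq2L_k^{3(m-2)_+}$, for each $k$-interval $I$ we have
\begin{equation}\label{through}\sum_{T:\ I\text{ is a member of the root of }T}p(T)v(T)\leq2Q_k.\end{equation}

\begin{lem}\label{peierls}
If $\delta$ is small enough in terms of $L$, then $Q_0\leq2L^4\delta^{1/21}$ and $Q_{k+1}\leq L_k^{-\gamma}Q_k\leq2^{-22}Q_k$ for all $k$.
\end{lem}
\begin{proof}
We have $Q_0\leq\sum_{m\geq1}(L^4\delta^{1/21})^m$, which gives the first bound. We take $L^\gamma\geq2^{22}$, and include $Q_k\leq L_k^{-22}$ in the induction hypothesis.

Consider a shape $T$ whose root has $m$ members and starts at a given $(k+1)$-interval. Let $T_1,\ldots,T_r$ be the shapes of its children from left to right. Suppose their roots have $m_1,\ldots,m_r$ members, and put $e_i=(m_i-2)_+$. Then $m\leq\sum_i(2+e_i/L_k)$. The root contributes the factor $\phi=(2L_k)^{\gamma m+3(m-2)_+}$ to $q(T)$.

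If $r=1$, then $\phi\leq(2L_k)^{2\gamma}L_k^{e_1}$. When $e_1=0$ we gain the factor $C_0L_k^{-b}$ in $p(T)$. When $e_1>0$ we gain from the factor $L_k^{3e_1}$, which appears in $q(T_1)$ but not in $q(T)$. Thus
\[q(T)\leq(2L_k)^{2\gamma}\max\{C_0L_k^{-b},L_k^{-2}\}\,q(T_1).\]
The child has $L_k$ possible starting points, so these shapes contribute at most $CL_k^{-2\gamma}Q_k\leq\frac12L_k^{-\gamma}Q_k$.

If $r\geq2$, then $\phi\leq(2L_k)^{4m}\leq\prod_iL_k^{9+e_i}$, so $q(T)\leq\prod_iL_k^9q(T_i)$. Given the earlier children, each child has at most $2L_k$ possible starting points. These shapes contribute at most
\[\sum_{r\geq2}(2L_k^{10}Q_k)^r\leq8L_k^{20}Q_k^2\leq\tfrac12L_k^{-\gamma}Q_k.\]
Hence $Q_{k+1}\leq L_k^{-\gamma}Q_k\leq L_{k+1}^{-22}$.
\end{proof}

For such $\delta$, all runs are almost surely finite. This is clear for $0$-runs. If it holds for $k$-runs, then \eqref{product} and \eqref{through} give
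\begin{equation}\label{poly}\P(\text{a given $k$-interval is unsound})\leq2Q_k\leq2Q_0(n_k/n)^{-\gamma}.\end{equation}
A $(k+1)$-interval is then sound with probability at least $1-2L_kQ_k>0$, so $(k+1)$-runs are finite by ergodicity. Since $Q_k\to0$, it also follows that almost surely every run is healed or is a descendant of a healed run.

\subsection{Connecting the large vertices}

Theorem~\ref{an} gives $\beta_1\theta(\beta_0)^2>1$. Fix $0<\vartheta_1<\vartheta_0<\theta(\beta_0)$ with $\beta_1\vartheta_1^2>1$.

Given $M$ and an even $\ell$, put $R=\ell/2$. Call a block $B$ of level $0$ \emph{clean} if it contains at least $\vartheta_1\ell$ large vertices, and all large vertices of $B$ and its neighbours lie in one cluster of $\om[B^*]$. Here $B^*$ is the $10\ell$-neighbourhood of $B$.

\begin{lem}\label{clean}
There is a sequence of pairs $(\ell,M)$ along which $\ell\to\infty$, $M/\ell\to0$, and the probability that a block is clean tends to $1$, uniformly in $\beta\in[\beta_2,\beta_*]$.
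\end{lem}
\begin{proof}
We first construct a core system of density $\vartheta_0$ for $\om_{\beta_1}$. Take $\sigma\leq1$ from Lemma~\ref{cut}, with $\eta=\vartheta_0/2$ and $E$ large. In an interval $I=[in,(i+1)n)$, look for a cluster of $\om_{\beta_1}[I]$ having density at least $\vartheta_0$ in every subinterval of at least $\sigma n$ vertices. By Lemma~\ref{giant} and the ergodic theorem, one exists with probability tending to $1$. Choose one by a fixed rule.

Call $I$ sound if clusters have been chosen in $I$ and both adjacent intervals, and the one in $I$ is joined by an edge to each of the other two. That cluster is the core of $I$. By Lemma~\ref{cut}, $I$ is unsound with probability at most $2\ee^{-\beta_1E}+o(1)$. Take $L$ large, with $(1-4/L)\vartheta_0\geq\vartheta_1$, and then fix $E$ and $n$ so that Lemma~\ref{peierls} applies.

Now let $k\to\infty$, and put
\[m=n_k,\qquad\ell=2m\lceil m^{\gamma/2}\rceil,\qquad M=\lceil m^{1+\gamma/4}\rceil.\]
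Let $V$ be the $5\ell$-neighbourhood of a level $0$ block $B$. By \eqref{poly}, with probability tending to $1$ all $k$-intervals in $V$ are sound. Let $G$ be the union of their cores. By (R3), $G$ is connected using short edges of $\om_{\beta_1}[B^*]$. By (R2), $|G\cap B|\geq\vartheta_1\ell>M$. So $B$ has at least $\vartheta_1\ell$ large vertices in $\om=\om_\beta$. By Lemma~\ref{absorb}, with probability tending to $1$ every cluster of $\om[V]$ with more than $M$ vertices is joined to $G$ in $\om[B^*]$.

Consider the clusters formed by the short edges of $\om[V]$. Call one \emph{thin} if it has at most $M$ vertices and diameter more than $\ell$. Let $x$ be a large vertex of $B$ or of a neighbour, and suppose its cluster has at most $M$ vertices. That cluster either equals $A(x)$ or comes within distance $R$ of $\Z\setminus V$. In both cases its diameter exceeds $3\ell$. It remains to show that thin clusters of diameter more than $3\ell$ are unlikely.

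Every thin cluster contains a short edge $xy$ with $x<u\leq y$, for some multiple $u\in V$ of $\ell$. The expected number of such edges is $O(\log\ell)$. So the expected number of vertices in thin clusters is $O(M\log\ell)$.

Suppose a thin cluster has extreme vertices $z$ and $z'>z+3\ell$, and take a self-avoiding path in it from $z$ to $z'$. For each of the $\ell$ integers $u\in(z,z+\ell]$, the path has a step from some $x<u$ to some $y\geq u$. After this edge is deleted, $y$ is still joined to $z'$ and $z'-y>\ell$, so $y$ still lies in a thin cluster. Counting these pairs of an integer and an edge with the Mecke formula, we get
\[\ell\,\P(\text{some thin cluster has diameter more than }3\ell)\leq CM\log\ell\sum_{i\leq R}iJ(i)\leq CM\log^2\ell.\]
The right side is $o(\ell)$.
\end{proof}

\subsection{Construction of the defects}

Take $(\ell,M)$ from Lemma~\ref{clean}. Declare the clean blocks sound, with their large vertices as cores. Whether a vertex is large is decided within distance $4\ell$ of it. So this is a core system for $\om_\beta$, of scale $\ell$ and density $\vartheta_1$. We apply Section~\ref{secren} to it, with $b,\gamma,L$ chosen afresh and independently of $\ell$. Along our sequence we may take $\delta\to0$, and \eqref{smallrate} eventually holds.

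Let $B$ be a block with $n_k\leq r(B)<n_{k+1}$. As each $L_j$ is a power of $2$, $B$ is a union of $k$-intervals. Call $B$ good if they are all sound, and label it with the cluster containing their cores. Properties (L1)--(L3) follow from (R2) and (R3). For (L1) with a parent of side $n_{k+1}$, recall that its core contains the cores of its sound $k$-intervals.

The defects are the shapes. A shape $T$ is present if it occurs and its root is a healed clump. Its blocks are those $B$ which, for some $k$, satisfy $n_k\leq r(B)<n_{k+1}$ and contain a $k$-interval of $T$. The last observation of Section~\ref{secren} gives (D1).

Distinct present shapes share no run, so for (D2) we need \eqref{product} to hold for $\om\cup F$. Its proof carries over for the following reasons. Adding long edges leaves clean blocks clean, so the bound for $0$-intervals persists. Next, conditioning on the edges of $\om$ of length at most $21n_k$ determines $F$, and with it the states and cores of the $k$-intervals in $\om\cup F$. A narrow clump of that configuration is healed whenever $\om$ has one of the edges counted in \eqref{heal}. So that bound persists as well.

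Finally we check \eqref{KP}. Since $s=2$ and $R=\ell/2$, there is $C_1\geq1$ independent of $\ell$ with $w(B)\leq C_1$ for all blocks. Each $k$-interval of $T$ gives rise to $\log_2L_k$ blocks. With $a=\gamma(\log2)/C_1$, we therefore have $\ee^{aw(T)}\leq v(T)$.

Suppose that $B\in T$ and $n_k\leq r(B)<n_{k+1}$. Then the root of $T$ is a $k'$-run for some $k'\geq k$, and one of its members meets $B$. At most $L_k$ of the $k'$-intervals meet $B$. By \eqref{through} and Lemma~\ref{peierls}, the left side of \eqref{KP} is at most
\[\sum_{k\geq0}\log_2L_k\sum_{k'\geq k}2L_kQ_{k'}\leq4\sum_{k\geq0}L_k^2Q_k\leq8L^2Q_0\leq16L^6\delta^{1/21}.\]
This tends to $0$ along our sequence while $a$ stays fixed. So \eqref{KP} eventually holds for all $\beta\in[\beta_2,\beta_*]$. By Section~\ref{secred}, the proof of Theorem~\ref{main} is complete.

\section{Open problems}\label{secopen}

We have used the regular decay of $J$ throughout, and have not treated exponents $s\geq2d$ when $d\geq2$. On the line it would be interesting to drop regularity altogether.

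\begin{problem}
Is $\theta$ analytic on $(\bc,\infty)$ for every summable symmetric kernel on $\Z$?
\end{problem}

D'Alimonte \& Gassmann \cite{DG} proved analyticity of the spontaneous magnetisation of the nearest-neighbour Ising model on $\Z^d$. For the long range chain, a cluster expansion is available at low temperatures \cite{BC}. Our exploration relies on the independence of the edges, so it does not apply directly.

\begin{problem}
For $1<s\leq2$, is the spontaneous magnetisation of the Ising chain with couplings $|x-y|^{-s}$ analytic throughout the ordered phase?
\end{problem}

\end{document}
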